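\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nc}{\mathcal{N}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\st}{\mathbf{t}}
\newcommand{\su}{\mathbf{s}}
\newcommand{\N}{N_{\st}}
\newcommand{\n}{n_{\st}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RV}{\mathrm{RV}_{\alpha}}
\newcommand{\dto}{\overset{\mathrm{d}}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Exact conditions for asymptotic normality of subtree counts]{Exact conditions for asymptotic normality of general subtree counts in conditioned Galton--Watson trees}
\author{Claude}
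\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tc_n$ be a critical Galton--Watson tree with offspring distribution $\xi$, conditioned to have $n$ nodes, and let $\st$ be a fixed plane tree with maximum outdegree $\Delta\ge2$. We prove that the number of occurrences of $\st$ as a general subtree of $\tc_n$ satisfies a central limit theorem on the scale $\sqrt n$ if and only if $\E(\xi^{2\Delta})<\infty$. We also give a formula for the asymptotic variance and list all cases in which it vanishes. When $\xi$ is only assumed to have finite variance, we find the necessary and sufficient condition for asymptotic normality under an arbitrary normalisation. Finally, we obtain stable limits when the tail of $\xi$ is regularly varying with index between $-2\Delta$ and $-\Delta$.
\end{abstract}

\maketitle

\section{Introduction}

By a tree we mean a finite rooted ordered tree. We write $|T|$ for the number of nodes of $T$. For a node $v$, we write $\deg(v)$ for its outdegree, $|v|$ for its level (the distance to the root), and $T_v$ for the \emph{fringe subtree} formed by $v$ and its descendants. The cut-off tree $T^{(M)}$ consists of the nodes with $|v|\le M$, and $w_M(T)$ is the number of nodes with $|v|=M$.

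Fix a tree $\st$ with height $M$ and maximum outdegree $\Delta$. An occurrence of $\st$ as a \emph{general subtree} of $T$ is a connected subgraph of $T$ that is isomorphic to $\st$ when it is rooted at its node of smallest level and ordered as in $T$. Following Janson~\cite{J21}, we let $\N(T)$ count all occurrences and $\n(T)$ those that contain the root of $T$. Then $\N$ is an \emph{additive functional}, that is, a functional of the form
\[
F(T)=\sum_{v\in T}f(T_v),
\]
and its \emph{toll function} is $f=\n$. This toll function is \emph{$M$-local}, which means that $f(T)=f(T^{(M)})$ for all $T$.

Central limit theorems for additive functionals of random trees are known in several settings. Chyzak, Drmota, Klausner and Kok~\cite{CDKK} treated patterns with prescribed degrees. Janson~\cite{J16} treated fringe-subtree counts and bounded local toll functions, and Ralaivaosaona, \v{S}ileikis and Wagner~\cite{RSW} treated a class of almost local toll functions. For Poisson limits of rare patterns, see \cite{CD,KV}. The difficulty with $\n$ is that it is unbounded and, in general, not controlled by the root degree.

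Let $\tc$ be the Galton--Watson tree with offspring distribution $\xi$, and put $p_k=\Prob(\xi=k)$. Our only standing assumptions are
\begin{itemize}
\item $p_0>0$, and
\item $\E(\xi)=1$.
\end{itemize}
In particular, $\sigma^2:=\Var(\xi)$ may be infinite, and the span $h:=\gcd\{k:p_k>0\}$ is arbitrary. We write $\tc_n$ for $\tc$ conditioned on $|\tc|=n$, where $n\equiv1\pmod h$ is large.

Janson~\cite{J21} showed that if $\E(\xi^\Delta)<\infty$, then $\N(\tc_n)/n$ converges in $L^1$ to
\[
\mu:=\E(\n(\tc))=\prod_{v\in\st}\E\binom{\xi}{\deg(v)}.
\]
He conjectured that a central limit theorem holds under a suitable moment condition, and that it degenerates in only a few special cases. Rakotoniaina and Ralaivaosaona~\cite{RR} proved the central limit theorem when $\E(\xi^{2\Delta+1})<\infty$ and $h=1$, without an expression for the variance, and showed that the variance is bounded in the degenerate cases. In the other direction, they showed that the variance is superlinear if $\st$ is a star with $\Delta\ge3$ and $\E(\xi^{\Delta+2})<\infty=\E(\xi^{2\Delta})$.

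Our first theorem gives the exact moment condition, the variance and the degenerate cases. We leave out the case $\Delta\le1$, in which $\st$ is a path and $n-\N(\tc_n)$ is bounded in probability \cite[Section~3]{J21}. For an $M$-local toll function $f$, put $\bar f=f-\E f(\tc)$ and
\begin{equation}\label{eq:Gamma}
\Gamma(f):=\E\bigl(\bar f(\tc)^2\bigr)+2\,\E\Bigl(\bar f(\tc)\sum_{1\le|v|<M}\bar f(\tc_v)\Bigr)-\frac{1}{\sigma^2}\Bigl(\E\bigl(\bar f(\tc)\,w_M(\tc)\bigr)\Bigr)^2 .
\end{equation}
We call $\st$ a \emph{broom} if it is obtained by attaching $\Delta$ leaves to the last node of a path. Stars count as brooms.

\begin{theorem}\label{thm:main}
Let $\Delta\ge2$. The following statements are equivalent:
\begin{itemize}
\item[(a)] $\E(\xi^{2\Delta})<\infty$;
\item[(b)] $\liminf_n\Var(\N(\tc_n))/n<\infty$;
\item[(c)] for some constants $a_n$, the sequence $(\N(\tc_n)-a_n)/\sqrt n$ has a tight subsequence.
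\end{itemize}
If they hold, then, with $\gamma^2=\Gamma(\n)$, we have
\[
\E(\N(\tc_n))=\mu n+o(\sqrt n),\qquad \Var(\N(\tc_n))=\gamma^2n+o(n),\qquad
\frac{\N(\tc_n)-\mu n}{\sqrt n}\dto\nc(0,\gamma^2).
\]
Moreover, $\gamma=0$ if and only if
\begin{itemize}
\item[(D1)] $\Prob(\xi\ge\Delta)=0$, or
\item[(D2)] $\xi$ takes only two values and $\st$ is a broom.
\end{itemize}
In both of these cases, $\Var(\N(\tc_n))$ is bounded.
\end{theorem}

Case (D2) forces $h>1$. So for span $1$, the limit is degenerate only when $\st$ cannot occur at all.

If $\E(\xi^{2\Delta})=\infty$, a normal limit is still possible on a larger scale, and here the shape of $\st$ enters. Let $r$ be the largest size of a set of nodes of outdegree $\Delta$ in $\st$ in which no node is an ancestor of another. With independent copies $\xi_1,\xi_2,\dots$ of $\xi$, put
\[
W:=(\xi_1\xi_2\cdots\xi_r)^{\Delta}.
\]

\begin{theorem}\label{thm:heavy}
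Assume that $\sigma^2<\infty$ and $\E(\xi^{2\Delta})=\infty$.
\begin{itemize}
\item[(a)] There exist $a_n$ and $b_n>0$ with $(\N(\tc_n)-a_n)/b_n\dto\nc(0,1)$ if and only if $W$ is in the domain of attraction of the normal law, that is, $x\mapsto\E(W^2;W\le x)$ is slowly varying.
\item[(b)] If $\Prob(\xi>x)$ is regularly varying with index $-\alpha\Delta$, where $1<\alpha<2$, then there exist $a_n$ and $b_n>0$ such that $(\N(\tc_n)-a_n)/b_n$ converges in distribution to a spectrally positive $\alpha$-stable law.
\end{itemize}
In both limit theorems one can take $a_n=\mu n$ and a sequence $b_n\to\infty$ with $b_n^2\asymp n\,\E(W^2;W\le b_n)$.
\end{theorem}

For $\sigma^2<\infty$, which is assumed throughout \cite{RR}, the two theorems thus give a necessary and sufficient condition for asymptotic normality outside the cases (D1) and (D2). For $\sigma^2=\infty$, Theorem~\ref{thm:main} rules out the scale $\sqrt n$, but we do not determine the limit laws on other scales.

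The proofs use two tools. The first is an exact formula for the second moment of an additive functional with a local toll function. Combined with truncation, as suggested in \cite{J21} and used in \cite{RR}, it gives a central limit theorem for every square-integrable local toll function (Theorem~\ref{thm:local}). The second is a decomposition of the tree into blocks, which expresses $\N(\tc_n)$, up to a tight error, as a conditioned sum of independent variables. It is introduced in Section~\ref{sec:nondeg} and gives all the remaining statements.

Unspecified limits are taken as $n\to\infty$. The notation $a\ll b$ means $a=O(b)$, and $a\asymp b$ means $a\ll b\ll a$. The letters $c$ and $C$ denote positive constants that may change between occurrences, and $\|\cdot\|_p$ is the $L^p$ norm.

\section{Preliminaries}

In this section we compute moments of additive functionals with local toll functions. We assume that $\sigma^2<\infty$, and $M$ may be any positive integer.

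Let $S_m=\xi_1+\dots+\xi_m$. The \emph{cycle lemma} states that, among the $m$ cyclic shifts of a sequence of $m$ nonnegative integers with sum $m-1$, exactly one lists the outdegrees of a tree in depth-first order; see \cite[Section~15]{J12}. It implies that $\Prob(|\tc|=n)=\Prob(S_n=n-1)/n$. For integers $0\le z\le n$ and $y\ge0$ with $h\mid y$, define
\[
Q_n(z,y):=\frac{\Prob(S_{n-z}=n-1-y)}{\Prob(S_n=n-1)},
\]
and put $Q_n(z,y)=0$ for $z>n$. The local limit theorem gives $\Prob(S_n=n-1)\sim h/(\sigma\sqrt{2\pi n})$. It also gives $Q_n(z,y)\to1$ for fixed $z$ and $y$, and the uniform bound
\begin{equation}\label{eq:Qbound}
Q_n(z,y)\ll\sqrt{n/(n-z+1)}\qquad(z\le n).
\end{equation}

Inside expectations, $f$ stands for $f(\tc)$, and
\[
z=|\tc^{(M-1)}|,\qquad y=|\tc^{(M)}|-1=z+w_M(\tc)-1 .
\]
Both $z$ and $y$ are square-integrable. Primes denote the same quantities for an independent copy of $\tc$. The \emph{core} of a node $v$ is the set of nodes of $T_v$ at distance less than $M$ from $v$. Two nodes are \emph{separated} if their cores are disjoint, or equivalently if neither lies in the core of the other. Formulas related to the following ones appear in \cite{CD,J16,J21}.

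\begin{lemma}\label{lem:exact}
If $f$ is $M$-local, then
\begin{align}
\E F(\tc_n)&=n\,\E\bigl(f\,Q_n(z,y)\bigr),\label{eq:first}\\
\E\sum_{(u,v)\text{ separated}}f(\tc_{n,u})f(\tc_{n,v})&=n\,\E\bigl(ff'\,(n-z-z'+1)\,Q_n(z+z',y+y')\bigr).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Give each tree the weight $\prod_vp_{\deg(v)}$. Fix a possible value $\tau$ of $\tc^{(M)}$, with parameters $z$ and $y$. The condition $T_u^{(M)}=\tau$ prescribes exactly the outdegrees in the core of $u$, and these contribute the factor $\Prob(\tc^{(M)}=\tau)$ to the weight.

Contract this core to a single marked node. This maps the pairs $(T,u)$ with $|T|=n$ and $T_u^{(M)}=\tau$ bijectively onto the trees with $n-z+1$ nodes that have a marked node of outdegree $y-z+1$. Now read the outdegrees of the unmarked nodes cyclically in depth-first order, starting after the marked node. By the cycle lemma, this is a bijection onto the sequences of $n-z$ nonnegative integers with sum $n-1-y$. Hence the pairs $(T,u)$ have total weight $\Prob(\tc^{(M)}=\tau)\,\Prob(S_{n-z}=n-1-y)$. We multiply by $f(\tau)$, sum over $\tau$ and divide by $\Prob(|\tc|=n)$ to obtain \eqref{eq:first}.

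For a separated pair, contract both cores and start reading after the first marked node. The result is an arbitrary sequence of $n-z-z'$ nonnegative integers with sum $n-1-y-y'$, together with one of $n-z-z'+1$ positions for the second marked node. This gives \eqref{eq:second}.
\end{proof}

We call a sequence $(f_n)$ of $M$-local toll functions \emph{tame} if $\max_{|T|\le n}|f_n(T)|\ll n^C$ for some $C$.

\begin{lemma}\label{lem:mean}
If $(f_n)$ is tame and $f_n(\tc)\to f(\tc)$ in $L^1$, then the associated additive functionals satisfy $\E F_n(\tc_n)/n\to\E f(\tc)$.
\end{lemma}

\begin{proof}
Let $c=(1-p_0)^M/(4M)$ and $E_n=\{z>n/2,\ w_M(\tc)<cn\}$. If $z>n/2$, then $w_\ell(\tc)>n/(2M)$ for some $\ell<M$. Given $\tc^{(\ell)}$, the nodes at level $\ell$ have descendants at level $M$ independently, each with probability at least $(1-p_0)^M$. By Chernoff's bound, $\Prob(E_n)$ is therefore exponentially small.

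If $Q_n(z,y)\ne0$, then $|\tc^{(M)}|=z+w_M(\tc)\le n$. Together with \eqref{eq:Qbound}, this shows that $|f_n|Q_n(z,y)$ is bounded by a power of $n$, and that $Q_n(z,y)\ll1$ outside $E_n$. Thus $E_n$ contributes $o(1)$ to $\E(f_nQ_n(z,y))$, and its complement contributes $\E f+o(1)$ by dominated convergence. Now apply \eqref{eq:first}.
\end{proof}

Conditioning on $\tc^{(\ell)}$ and using Minkowski's inequality, we get
\begin{equation}\label{eq:level}
\Bigl\|\sum_{|v|=\ell}f(\tc_v)\Bigr\|_2\le\|w_\ell(\tc)\|_2\,\|f(\tc)\|_2 .
\end{equation}
Hence $\Gamma$ is a continuous quadratic form on the space of square-integrable $M$-local toll functions. The next lemma is the main estimate of this section.

\begin{lemma}\label{lem:var}
If $(f_n)$ is tame, $\E f_n(\tc)=0$, and $f_n(\tc)\to f(\tc)$ in $L^2$, then $\E(F_n(\tc_n)^2)/n\to\Gamma(f)$.
\end{lemma}

\begin{proof}
Expand $F_n(\tc_n)^2$ as a sum over ordered pairs of nodes. The pairs that are not separated form the additive functional with toll function
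\[
f_n(T)^2+2f_n(T)\sum_{1\le|v|<M}f_n(T_v).
\]
These toll functions are $(2M-1)$-local and tame, and they converge in $L^1$ by \eqref{eq:level}. By Lemma~\ref{lem:mean}, they produce the first two terms of \eqref{eq:Gamma}.

For the separated pairs, put $G_n(z,y)=(n-z+1)Q_n(z,y)$ and
\[
D_n:=G_n(z+z',y+y')-G_n(z,y)-G_n(z',y')+G_n(0,0).
\]
Since $f_n$ is centred, \eqref{eq:second} shows that these pairs contribute $n\,\E(f_nf_n'D_n)$. We claim that
\begin{equation}\label{eq:Dn}
|D_n|\le C(z+y)(z'+y'),\qquad\text{and}\qquad D_n\to-\frac{(y-z)(y'-z')}{\sigma^2}\ \text{ pointwise}.
\end{equation}
By the Cauchy--Schwarz inequality, $(z+y)f_n\to(z+y)f$ in $L^1$. So \eqref{eq:Dn} and dominated convergence give $\E(f_nf_n'D_n)\to-\sigma^{-2}\bigl(\E((y-z)f)\bigr)^2$. This is the last term of \eqref{eq:Gamma}, because $y-z=w_M(\tc)-1$ and $\E f=0$.

It remains to prove \eqref{eq:Dn}. By \eqref{eq:Qbound} we always have $|D_n|\ll n$, which gives the bound when $z+z'>n/2$. Suppose that $z+z'\le n/2$, and write $Q$, $Q'$, $Q''$ for the values of $Q_n$ at $(z,y)$, $(z',y')$, $(z+z',y+y')$. Then
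\[
D_n=(n+1)(Q''-Q-Q'+1)-z(Q''-Q)-z'(Q''-Q').
\]
The last two terms are $O(z+z')$ and tend to $0$ pointwise. With $\varphi(u)=\E e^{iu(\xi-1)}$, Fourier inversion gives
\[
\Prob(S_{n-z}=n-1-y)=\frac{h}{2\pi}\int_{-\pi/h}^{\pi/h}\varphi(u)^{n-z}e^{iu(y-z+1)}\,du .
\]
Therefore $Q''-Q-Q'+1$ equals
\[
\frac{h}{2\pi\Prob(S_n=n-1)}\int_{-\pi/h}^{\pi/h}\varphi(u)^{n-z-z'}e^{iu}\bigl(e^{iu(y-z)}-\varphi(u)^z\bigr)\bigl(e^{iu(y'-z')}-\varphi(u)^{z'}\bigr)\,du .
\]
On this interval, $|\varphi(u)|\le e^{-cu^2}$ and $|1-\varphi(u)|\le\sigma^2u^2/2$, so $|e^{iu(y-z)}-\varphi(u)^z|\ll(z+y)|u|$. The displayed expression is thus $O((z+y)(z'+y')/n)$. Finally, substitute $u=x/\sqrt n$. For fixed $z,y,z',y'$, dominated convergence shows that $n$ times the expression tends to
\[
-(y-z)(y'-z')\,\frac{\sigma}{\sqrt{2\pi}}\int_{-\infty}^{\infty}x^2e^{-\sigma^2x^2/2}\,dx=-\frac{(y-z)(y'-z')}{\sigma^2}.\qedhere
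\]
\end{proof}

\section{Proof of the central limit theorem}

We start from Janson's result \cite[Theorem~1.13]{J16}: if $\sigma^2<\infty$ and $f$ is local and \emph{bounded}, then $(F(\tc_n)-n\E f(\tc))/\sqrt n$ converges to a centred normal law, together with its first two moments. Lemma~\ref{lem:var} lets us remove the boundedness assumption and identify the variance.

\begin{theorem}\label{thm:local}
Assume that $\sigma^2<\infty$, and let $f$ be an $M$-local toll function with $\E(f(\tc)^2)<\infty$. Then
\[
X_n:=\frac{F(\tc_n)-n\,\E f(\tc)}{\sqrt n}\dto\nc(0,\Gamma(f)).
\]
If in addition $|f(T)|\ll|T|^C$ for some $C$, then $\E(X_n)\to0$ and $\E(X_n^2)\to\Gamma(f)$.
\end{theorem}

\begin{proof}
Let $f^{[K]}=f\,\one\{|f|\le K\}$, and let $X_{K,n}$ be defined like $X_n$ with $f^{[K]}$ in place of $f$. By Janson's theorem and Lemma~\ref{lem:var}, we have $X_{K,n}\dto\nc(0,\Gamma(f^{[K]}))$ for each $K$. Next, apply Lemma~\ref{lem:var} to the centred versions of $f^{[n]}-f^{[K]}$, which form a tame sequence. This gives
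\[
\lim_{n\to\infty}\E\bigl((X_{n,n}-X_{K,n})^2\bigr)=\Gamma(f-f^{[K]}).
\]
As $K\to\infty$, we have $\Gamma(f-f^{[K]})\to0$ and $\Gamma(f^{[K]})\to\Gamma(f)$. The standard approximation theorem \cite[Theorem~4.2]{Bil} now yields $X_{n,n}\dto\nc(0,\Gamma(f))$.

By \eqref{eq:first} and \eqref{eq:Qbound}, the expected number of nodes $v$ with $|f(\tc_{n,v})|>n$ is $O(n^{3/2}\Prob(|f|>n))=O(n^{-1/2})$. Also $\E|f-f^{[n]}|\ll1/n$. Hence $X_n-X_{n,n}\to0$ in probability, and the first statement follows.

If $f$ grows polynomially, Lemma~\ref{lem:var} applies to the constant sequence $\bar f$ and gives $\E(X_n^2)\to\Gamma(f)$. Then $(X_n)$ is uniformly integrable, so $\E(X_n)\to0$.
\end{proof}

\begin{proof}[Proof of the CLT in Theorem~\ref{thm:main}]
Assume (a). If a tree $\su$ has root branches $\su_1,\dots,\su_d$ and $T$ has root branches $T_1,\dots,T_k$, then
\begin{equation}\label{eq:rec}
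n_{\su}(T)=\sum_{1\le i_1<\dots<i_d\le k}\ \prod_{j=1}^dn_{\su_j}(T_{i_j}).
\end{equation}
Conditioning on the root degree and using Minkowski's inequality, we obtain
\[
\|n_{\su}(\tc)\|_2\le\Bigl\|\binom\xi d\Bigr\|_2\,\prod_{j=1}^d\|n_{\su_j}(\tc)\|_2 .
\]
By induction, $\E(\n(\tc)^2)<\infty$. Since $\n(T)\le|T|^{|\st|}$, Theorem~\ref{thm:local} gives the three asymptotic statements of Theorem~\ref{thm:main}. In particular, (a) implies (b). By Chebyshev's inequality, (b) implies (c).
\end{proof}

\section{Non-degeneracy}\label{sec:nondeg}

From now on, $M$ is again the height of $\st$, we have $\Delta\ge2$, and $\sigma^2$ may be infinite. In case (D1) we have $\N(\tc_n)=0$, so we may fix $k_0\ge\Delta$ with $p_{k_0}>0$.

We cut the tree at the copies of a fixed pattern that is too long for any occurrence of $\st$ to cross. This resembles the decomposition of a multi-type Galton--Watson tree at the nodes of one type; see Miermont~\cite{M08} and Bernard and Stephenson~\cite{BS}.

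Consider nodes $u_0,\dots,u_{M+1}$ of $T$ such that
\begin{itemize}
\item $u_1$ is the first child of $u_0$, and $u_{i+1}$ is the last child of $u_i$ for $1\le i\le M$;
\item for $0\le i\le M$, the node $u_i$ has outdegree $k_0$, and its children other than $u_{i+1}$ are leaves.
\end{itemize}
The nodes $u_0,\dots,u_M$ and these leaves form a \emph{marker}. The node $u_{M+1}$, which is not part of the marker, is its \emph{exit}. A marker starts at the root of $\tc$ with probability
\[
\kappa:=\bigl(p_{k_0}\,p_0^{k_0-1}\bigr)^{M+1}>0 .
\]

Distinct markers are disjoint. Indeed, if two of them met, one would start at a node $u_i$ of the other with $1\le i\le M$, which is impossible because the first child of this node is a leaf. It follows that $u_0$ is the only node of a marker that can be an exit, since otherwise its parent would lie in two markers. So for each exit $x$, every marker is either contained in $T_x$ or disjoint from it.

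The \emph{root block} $B(T)$ is the subtree formed by the nodes that have no exit as a proper ancestor. The exits in $B(T)$ are distinguished leaves, which we call \emph{holes}. For a block $B$, let $X(B)$ be the number of holes and $Z(B)$ the number of other nodes. By the previous paragraph, replacing the fringe subtrees at the holes by arbitrary trees does not change the root block. Hence
\[
q(B):=\Prob(B(\tc)=B)=\prod_{v\in B\text{ not a hole}}p_{\deg(v)},
\]
and, given $B(\tc)$, the fringe subtrees at the holes are independent copies of $\tc$. We only consider blocks with $q(B)>0$.

Iterating, we decompose $T$ uniquely into a tree of blocks, in which one block starts at the root and one at each exit. Let $\nu_B(T)$ be the number of blocks equal to $B$. Suppose that $\nu=(\nu_B)$ is a vector of nonnegative integers with
\begin{equation}\label{eq:constraints}
\sum_B\nu_BZ(B)=n\qquad\text{and}\qquad\sum_B\nu_B(X(B)-1)=-1,
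\end{equation}
and put $m=\sum_B\nu_B$. The cycle lemma gives
\begin{equation}\label{eq:law}
P_n(\nu):=\Prob(\nu(\tc_n)=\nu)=\frac{(m-1)!}{\Prob(|\tc|=n)}\prod_B\frac{q(B)^{\nu_B}}{\nu_B!}.
\end{equation}
All other vectors have probability zero.

Let $T^+$ be the tree that consists of a marker with $T$ as the fringe subtree at its exit. Let $N^+(T)$ be the number of occurrences of $\st$ in $T^+$ that use at least one edge of $T$. For a block $B$, viewed as an ordinary tree, put $Y(B)=N^+(B)$.

\begin{lemma}\label{lem:blocks}
For every tree $T$,
\[
\sum_B\nu_B(T)\,Y(B)=N^+(T)=\N(T)+R(T),\qquad\text{where}\quad R(T)=\sum_{\su}c_{\su}n_{\su}(T).
\]
Here $\su$ runs over the fringe subtrees of $\st$, and the $c_{\su}$ are nonnegative constants. Moreover, the sequence $R(\tc_n)$ is tight.
\end{lemma}

\begin{proof}
An occurrence counted by $N^+(T)$ either lies in $B(T)^+$ or uses an edge of $T_x$ for some hole $x$. In the second case, since $\st$ has height $M$, it lies in the copy of $(T_x)^+$ formed by $T_x$ and the marker above it. These copies are disjoint, so
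\begin{equation}\label{eq:Nplus}
N^+(T)=Y(B(T))+\sum_{x\text{ hole}}N^+(T_x).
\end{equation}
The first identity follows by induction.

An occurrence counted by $N^+(T)$ but not by $\N(T)$ meets $T$ in a copy of a fringe subtree of $\st$ attached to the root. The number of ways to complete this copy inside the marker does not depend on $T$. This gives the second identity. Finally, $R$ is $M$-local, and for every critical $\xi$ the tree $\tc_n^{(M)}$ converges in distribution to a finite random tree \cite[Theorem~7.1]{J12}.
\end{proof}

A \emph{move} is a finitely supported integer vector $\eta=(\eta_B)$ with
\begin{equation}\label{eq:move}
\sum_B\eta_BZ(B)=\sum_B\eta_B(X(B)-1)=0 .
\end{equation}
We write $Y(\eta)=\sum_B\eta_BY(B)$ and $\|\eta\|^2=\sum_B\eta_B^2/q(B)$. The next lemma gives both the non-degeneracy and the necessity of the moment condition.

\begin{lemma}\label{lem:anti}
There is a constant $C$ such that, for every move $\eta$ with $Y(\eta)\ne0$ and every $A>0$,
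\[
\limsup_{n\to\infty}\ \sup_{x\in\mathbb R}\ \Prob\bigl(|\N(\tc_n)-x|\le A\sqrt n\bigr)\le CA\,\frac{\|\eta\|}{|Y(\eta)|}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, it is enough to prove the bound with $Y(\nu(\tc_n))$ in place of $\N(\tc_n)$.

Call $\nu$ \emph{good} if it satisfies \eqref{eq:constraints} and $\nu_B\ge\kappa q(B)n/2$ whenever $\eta_B\ne0$. For every critical $\xi$ and every bounded toll function $f$, we have $F(\tc_n)/n\to\E f(\tc)$ in probability \cite[Theorem~1.3]{J16}. Take for $f$ the indicator of $\{T^+:B(T)=B\}$. This gives $\nu_B(\tc_n)/n\to\kappa q(B)$ in probability, so $\nu(\tc_n)$ is good with probability $1-o(1)$.

For integers $0\le k\le a$, the ratio
\[
\frac{(a+k)!\,(a-k)!}{a!^2}=\prod_{i=1}^k\Bigl(1+\frac{k}{a-k+i}\Bigr)
\]
is at least $1$, and it is at most $\exp(2k^2/a)$ if $k\le a/2$. Let $n$ be large, let $\nu$ be good, and let $1\le j\le J:=\lfloor\sqrt n/\|\eta\|\rfloor$. Then $|j\eta_B|\le\nu_B/2$ for all $B$, and both vectors $\nu\pm j\eta$ satisfy \eqref{eq:constraints}. In \eqref{eq:law}, we apply the lower bound to $(m-1)!$ and the upper bound to each $\nu_B!$. This yields
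\[
\frac{P_n(\nu+j\eta)P_n(\nu-j\eta)}{P_n(\nu)^2}\ge\exp\Bigl(-2j^2\sum_{B:\,\eta_B\ne0}\frac{\eta_B^2}{\nu_B}\Bigr)\ge e^{-4/\kappa}.
\]
Thus $P_n(\nu+j\eta)+P_n(\nu-j\eta)\ge2e^{-2/\kappa}P_n(\nu)$. Summing over $j$, we obtain
\[
P_n(\nu)\le\frac{e^{2/\kappa}}{2J}\,\Prob\bigl(\nu(\tc_n)\in\nu+\mathbb Z\eta\bigr).
\]
Each coset of $\mathbb Z\eta$ contains at most $1+2A\sqrt n/|Y(\eta)|$ vectors $\nu$ with $|Y(\nu)-x|\le A\sqrt n$. Summing over the cosets completes the proof.
\end{proof}

As in \cite[Subsection~6.1]{RSW} and \cite[Section~4]{RR}, non-degeneracy now comes down to comparing two trees of the same size.

\begin{proposition}\label{prop:deg}
Assume that $\E(\xi^{2\Delta})<\infty$. If \textup{(D1)} or \textup{(D2)} holds, then $\Var(\N(\tc_n))=O(1)$. Otherwise, $\gamma\neq0$.
\end{proposition}

\begin{proof}
Case (D1) is trivial. If $\st$ is a broom, then
\begin{equation}\label{eq:broom}
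\N(T)=\sum_{|v|\ge M-1}\binom{\deg(v)}{\Delta}.
\end{equation}
In case (D2), the tree $\tc_n$ has exactly $(n-1)/k_0$ non-leaves, all of outdegree $k_0$, and a bounded number of nodes with $|v|<M-1$. So $\N(\tc_n)$ is within a constant of $\binom{k_0}\Delta(n-1)/k_0$.

Suppose that neither (D1) nor (D2) holds. It suffices to find two possible values $\tau_1,\tau_2$ of $\tc$ with
\[
|\tau_1|=|\tau_2|,\qquad\tau_1^{(M)}=\tau_2^{(M)},\qquad\N(\tau_1)\ne\N(\tau_2).
\]
Indeed, $\eta=\nu(\tau_1)-\nu(\tau_2)$ is then a move, and $Y(\eta)\ne0$ by Lemma~\ref{lem:blocks}. Lemma~\ref{lem:anti} with a small $A$ shows that $(\N(\tc_n)-\mu n)/\sqrt n$ does not tend to $0$ in probability.

A \emph{comb} is a tree in which every non-leaf has outdegree $k_0$ and every child other than a first child is a leaf. Let $\tau[T]$ be the comb of height $M$ with $T$ attached at its leftmost node of level $M$.

If $\st$ is not a broom, then some node of $\st$ with outdegree at least $2$ has a child that is not a leaf. By left--right symmetry, we may assume that this child is not a first child. Then no comb contains $\st$. Take $\tau_1=\tau[T]$, where $T$ is the complete $k_0$-ary tree of height $M$, and let $\tau_2$ be the comb of the same size. Then $\N(\tau_1)>0=\N(\tau_2)$.

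If $\st$ is a broom, then $\xi$ takes two positive values $j<k$ with $k\ge\Delta$. Let $T_1$ have $j$ non-leaves, all of outdegree $k$, and let $T_2$ have $k$ non-leaves, all of outdegree $j$. Both have $jk+1$ nodes. For $\tau_i=\tau[T_i]$, formula \eqref{eq:broom} gives
\[
\N(\tau_1)-\N(\tau_2)=j\binom k\Delta-k\binom j\Delta=\frac{jk}{\Delta}\left(\binom{k-1}{\Delta-1}-\binom{j-1}{\Delta-1}\right)>0.\qedhere
\]
\end{proof}

\section{The moment assumption in Theorem~\ref{thm:main}}

We now show that (c) implies (a). Write $X,Y,Z$ for the values of these functions at the random block $B(\tc)$. Let $B_\ell$ be the set of nodes of $B(\tc)$ at level $\ell$, holes included. This set is determined by $\tc^{(\ell)}$. Since all holes have level greater than $M$, we have
\begin{equation}\label{eq:Ylower}
Y(B(T))\ge\n(T)\qquad\text{for every }T.
\end{equation}
We shall also use the following consequence of the Marcinkiewicz--Zygmund inequality. If $p>1$ and the $U_i$ are independent, identically distributed and centred, then
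\begin{equation}\label{eq:MZ}
\|U_1+\dots+U_k\|_p\le C_p\,k^{\theta}\,\|U_1\|_p,\qquad\text{where }\theta=\theta(p):=\max(1/p,1/2)<1 .
\end{equation}

\begin{lemma}\label{lem:size}
If $p\ge1$ and $\E(\xi^p)<\infty$, then $\sum_\ell\bigl\||B_\ell|\bigr\|_p<\infty$, and hence $X,Z\in L^p$. Moreover, $\E X=1$ and $\E Z=1/\kappa$. If $\E(\xi^\Delta)<\infty$, then $\E Y=\mu/\kappa$.
\end{lemma}

\begin{proof}
Put $L=M+2$. The nodes at level $L$ outside $B_L$ are the children of the exit of a marker that starts at the root. Hence $\E|B_L|=1-\kappa$. For every node $u$, the part of $B(T)$ inside $T_u$ is contained in $B(T_u)$. So, given $\tc^{(\ell)}$, the variable $|B_{\ell+L}|$ is at most a sum of $|B_\ell|$ independent copies of $|B_L|$. It follows that $\E|B_\ell|$ decays exponentially, which settles the case $p=1$.

For $p>1$, we have $|B_\ell|\le w_\ell(\tc)\in L^p$, and \eqref{eq:MZ} gives
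\[
\bigl\||B_{\ell+L}|\bigr\|_p\le(1-\kappa)\bigl\||B_\ell|\bigr\|_p+C\bigl\||B_\ell|^\theta\bigr\|_p\le(1-\kappa/2)\bigl\||B_\ell|\bigr\|_p+C'\,\Prob(B_\ell\ne\emptyset)^{1/p}.
\]
The last term decays exponentially, and therefore so does $\||B_\ell|\|_p$.

Let $B^\circ$ be the set of nodes of $B(\tc)$ that are not holes. Whether $v\in B^\circ$ does not depend on $\tc_v$. Hence
\[
\E\sum_{v\in B^\circ}g(\tc_v)=\E Z\cdot\E g(\tc)\qquad\text{for every }g\ge0 .
\]
If $g$ is the root degree, the sum equals $Z+X-1$, so $\E X=1$. If $g$ indicates that a marker starts at the root, the sum equals $X$, so $\kappa\,\E Z=1$. Finally, \eqref{eq:Nplus} gives
\[
Y=\sum_{v\in B^\circ}\n(\tc_v)+R(\tc)-\sum_{x\text{ hole}}R(\tc_x).
\]
If $\E(\xi^\Delta)<\infty$, then $\E R(\tc)<\infty$, and the last two terms cancel in expectation because $\E X=1$.
\end{proof}

Let $\su$ be a fringe subtree of $\st$ with root degree $\Delta$. Given that $\tc$ has root degree $k\ge\Delta$, each term of \eqref{eq:rec} is nonzero with the same probability $a>0$, which does not depend on $k$. So the proportion of nonzero terms is at least $a/2$ with probability at least $a/2$. Consequently,
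\begin{equation}\label{eq:bigdeg}
\Prob\bigl(n_{\su}(\tc)\ge ck^\Delta\bigm|\text{the root has degree }k\bigr)\ge c\qquad(k\ge\Delta,\ p_k>0).
\end{equation}

\begin{proposition}\label{prop:nec}
If $\E(\xi^{2\Delta})=\infty$, then $\E(Y^2)=\infty$, and for every $A>0$,
\[
\sup_{x\in\mathbb R}\Prob\bigl(|\N(\tc_n)-x|\le A\sqrt n\bigr)\to0 .
\]
\end{proposition}

\begin{proof}
Choose a node $u$ of $\st$ with outdegree $\Delta$, and let $\su=\st_u$. Delete the proper descendants of $u$ from $\st$, and add leaves until every remaining non-leaf has outdegree $k_0$. Let $T^*$ be the result of attaching a tree $T$ at $u$. Then $\Prob(\tc=T^*)=c\,\Prob(\tc=T)$ and $|B(T^*)|\le C+|B(T)|$. By \eqref{eq:Ylower}, we also have $Y(B(T^*))\ge n_{\su}(T)$.

Given that $\tc$ has root degree $k$, the expectation of $|B(\tc)|$ is at most $1+k\,\E(X+Z)$. Combining Markov's inequality with \eqref{eq:bigdeg} and applying the map $T\mapsto T^*$, we obtain disjoint events $E_k$, $k\ge\Delta$, with $\Prob(E_k)\ge cp_k$, on which
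\[
Y\ge ck^\Delta\qquad\text{and}\qquad X+Z\le Ck .
\]
Let $\mathcal V$ be the linear span of the functions $Z$ and $X-1$ on the set of blocks. As $\Delta\ge2$ and $\sum_kp_kk^{2\Delta}=\infty$, we conclude that
\begin{equation}\label{eq:residual}
\E\bigl((Y-g)^2\bigr)=\infty\qquad\text{for every }g\in\mathcal V .
\end{equation}

Let $\mathcal S_1\subset\mathcal S_2\subset\cdots$ be finite sets that exhaust the blocks. Let $g_j\in\mathcal V$ minimise $\sum_{B\in\mathcal S_j}q(B)(Y(B)-g(B))^2$, and denote the minimum by $\delta_j^2$. The sequence $\delta_j\geq0$ is nondecreasing. If it were bounded, then $g_j(B)$ would be bounded in $j$ for each $B$. A subsequence of $(g_j)$ would then converge pointwise to an element of the finite-dimensional space $\mathcal V$, and Fatou's lemma would contradict \eqref{eq:residual}. Hence $\delta_j\to\infty$.

By orthogonality, the real vector $\eta_B=q(B)(Y(B)-g_j(B))\one\{B\in\mathcal S_j\}$ satisfies \eqref{eq:move}, and $Y(\eta)=\|\eta\|^2=\delta_j^2$. Thus $\|\eta\|/|Y(\eta)|=1/\delta_j$. The equations \eqref{eq:move} have integer coefficients, so we may approximate $\eta$ by rational solutions supported on $\mathcal S_j$ and clear denominators. This produces moves for which $\|\eta\|/|Y(\eta)|$ is arbitrarily small. Now apply Lemma~\ref{lem:anti}.
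\end{proof}

Proposition~\ref{prop:nec} shows that (c) implies (a). Together with Proposition~\ref{prop:deg}, this completes the proof of Theorem~\ref{thm:main}.

\section{Limit laws when the moment assumption fails}

In this section we prove Theorem~\ref{thm:heavy}, so we assume that $\sigma^2<\infty$ and $\E(\xi^{2\Delta})=\infty$. Then $X,Z\in L^2$, whereas $\E(Y^2)=\infty$. We first show that the conditioning has no effect on the limit laws, and then compare $Y$ with $W$. The first step uses the classical Fourier method for conditioned sums; see, for example, Holst~\cite{Holst}. Let $(X_i,Y_i,Z_i)$ be independent copies of $(X,Y,Z)$.

\begin{proposition}\label{prop:transfer}
Let $a_n\in\mathbb R$ and $b_n\to\infty$. If one of the sequences
\[
\frac{\N(\tc_n)-a_n}{b_n}\qquad\text{and}\qquad\frac{Y_1+\dots+Y_{\lfloor\kappa n\rfloor}-a_n}{b_n}
\]
converges in distribution, then the other converges to the same limit.
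\end{proposition}

\begin{proof}
Let $\phi(\lambda)=\E e^{i\lambda Y}$. By Lemma~\ref{lem:blocks}, it suffices to prove that
\begin{equation}\label{eq:chf}
\E e^{i\lambda N^+(\tc_n)}-\phi(\lambda)^{\lfloor\kappa n\rfloor}\to0\qquad\text{whenever }0\ne\lambda=\lambda_n\to0 .
\end{equation}
Put $\rho=\|e^{i\lambda Y}-1\|_2$. Then $\rho\to0$, and $\rho/|\lambda|\to\infty$ by Fatou's lemma. For $U\in L^2$ and $K>0$, we have $\E|(e^{i\lambda Y}-1)U|\le|\lambda|K\,\E|U|+\rho\|U\one\{Y>K\}\|_2$. Hence
\begin{equation}\label{eq:orho}
\E|(e^{i\lambda Y}-1)U|=o(\rho)\qquad\text{for every }U\in L^2 .
\end{equation}
In particular, $|1-\phi(\lambda)|=o(\rho)$. Since $\operatorname{Re}(1-\phi(\lambda))=\rho^2/2$, we get $|\phi(\lambda)|^2=1-(1+o(1))\rho^2$.

Choose affine coordinates on the affine hull of the support of $(Z,X)$ in which this vector becomes a vector $V\in\mathbb Z^d$, $d\le2$, whose differences of values generate $\mathbb Z^d$. Put $\bar V=V-\E V$, and for $u\in[-\pi,\pi]^d$ let
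\[
\chi(u)=\E e^{iu\cdot\bar V},\qquad\Phi(u)=\E e^{i\lambda Y+iu\cdot\bar V}.
\]
Then $|\chi(u)|\le1-c|u|^2$. By \eqref{eq:orho} with $U=|\bar V|+\E|\bar V|$, we have, uniformly in $u$,
\[
|\Phi(u)-\phi(\lambda)\chi(u)|=\bigl|\E\bigl((e^{i\lambda Y}-1)(e^{iu\cdot\bar V}-\chi(u))\bigr)\bigr|\le|u|\,o(\rho).
\]
So for large $n$, both $|\Phi(u)|$ and $|\phi(\lambda)\chi(u)|$ are at most $e^{-c(\rho^2+|u|^2)}$. Let $E_{m,n}$ be the event $\sum_{i\le m}(Z_i,X_i)=(n,m-1)$. Fourier inversion gives, uniformly in $m\ge2$,
\begin{equation}\label{eq:inv}
\Bigl|\E\bigl(e^{i\lambda(Y_1+\dots+Y_m)};E_{m,n}\bigr)-\phi(\lambda)^m\Prob(E_{m,n})\Bigr|\le o(\rho)\int m|u|\,e^{-c(m-1)(\rho^2+|u|^2)}\,du=o(m^{-d/2}).
\end{equation}

Let $m_n$ be the number of blocks of $\tc_n$. Then $m_n-1$ is the number of markers, so $(m_n-\kappa n)/\sqrt n$ is tight by Theorem~\ref{thm:local}. Fix $A$, and consider a possible value $m$ of $m_n$ with $|m-\kappa n|\le A\sqrt n$. By \eqref{eq:law}, the law of $N^+(\tc_n)$ given $m_n=m$ is the law of $Y_1+\dots+Y_m$ given $E_{m,n}$. By Lemma~\ref{lem:size}, $(n,m-1)=m\,\E(Z,X)+O(\sqrt m)$, so the local limit theorem in $\mathbb Z^d$ gives $\Prob(E_{m,n})\ge c_Am^{-d/2}$. Thus \eqref{eq:inv} yields
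\[
\E\bigl(e^{i\lambda N^+(\tc_n)}\bigm|m_n=m\bigr)=\phi(\lambda)^m+o(1),
\]
uniformly over these $m$. Finally, $|\phi(\lambda)^m-\phi(\lambda)^{\lfloor\kappa n\rfloor}|\le(A\sqrt n+1)\,o(\rho)\,e^{-cn\rho^2}=o(1)$. Letting $A\to\infty$ proves \eqref{eq:chf}.
\end{proof}

Let $W_j=(\xi_1\cdots\xi_j)^\Delta$, with $W_0=1$. For a fringe subtree $\su$ of $\st$, define $r(\su)$ in the same way as $r$, still with $\Delta=\Delta(\st)$. If $\su$ has root branches $\su_1,\dots,\su_d$, then
\begin{equation}\label{eq:r}
r(\su)=\max\bigl(\one\{d=\Delta\},\ r(\su_1)+\dots+r(\su_d)\bigr).
\end{equation}

\begin{lemma}\label{lem:lower}
There is $c>0$ such that $\Prob(Y>cx)\ge c\,\Prob(W>x)$ for all $x>0$.
\end{lemma}

\begin{proof}
For nonnegative variables, write $U\succeq U'$ if there is $c>0$ with $\Prob(U>cx)\ge c\,\Prob(U'>x)$ for all $x>0$. This relation is transitive and is preserved under products of independent variables. We show by induction that $n_{\su}(\tc)\succeq W_{r(\su)}$, which is trivial for a single node. Keeping one term of \eqref{eq:rec}, on the event that the root degree is at least $d$, gives $n_{\su}(\tc)\succeq W_{r(\su_1)+\dots+r(\su_d)}$. If $d=\Delta$, then \eqref{eq:bigdeg} also gives $n_{\su}(\tc)\succeq W_1$. By \eqref{eq:r}, the induction is complete, and \eqref{eq:Ylower} gives the lemma.
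\end{proof}

For the opposite comparison, call $p>1$ \emph{admissible} if $\E(\xi^{p(\Delta-1+\theta)})<\infty$, with $\theta$ as in \eqref{eq:MZ}. This implies $\E(\xi^\Delta)<\infty$ and $\E(\xi^p)<\infty$. Fix an admissible $p$, and define
\[
\psi_p(x)=\min(|x|,|x|^p),\qquad[U]_j=\sup_{\lambda>0}\frac{\E\psi_p(\lambda U)}{\E\psi_p(\lambda W_j)}.
\]
The quantity $[U]_j$ is monotone in $|U|$ and has the following properties.
\begin{itemize}
\item[(P1)] $[U+U']_j\le2^p([U]_j+[U']_j)$ and $[U]_{j+1}\le[U]_j/(1-p_0)$.
\item[(P2)] $[U]_0\le\max(\E|U|,\E|U|^p)$. Also, $[U_K]_j\to0$ implies $\E|U_K|\to0$.
\item[(P3)] $[UU']_{j+k}\le[U]_j[U']_k$ if $U$ and $U'$ are independent.
\item[(P4)] If a linear operator $\Lambda$ has norm at most $a$ both from $L^1$ to $L^1$ and from $L^p$ to $L^p$, then $[\Lambda U]_j\le2^p\max(a,a^p)[U]_j$.
\end{itemize}
The first two follow directly from the definition, and (P3) follows by conditioning on one factor at a time. For (P4), split $\lambda U=U'+U''$ with $U'=\lambda U\one\{|\lambda U|\le1\}$. Then $\E\psi_p(\lambda\Lambda U)\le2^p(\E|\Lambda U'|^p+\E|\Lambda U''|)$, while $\E|U'|^p+\E|U''|=\E\psi_p(\lambda U)$.

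For the stable limit we also need an approximation of $Y$ that ignores everything below the nodes of large outdegree. Let $K\ge k_0$. Put $n_{\su}^{[K]}=1$ if $\su$ is a single node. Otherwise, in the notation of \eqref{eq:rec}, put
\[
n_{\su}^{[K]}(T)=
\begin{cases}
\sum_{i_1<\dots<i_d}\prod_jn_{\su_j}^{[K]}(T_{i_j})&\text{if }k\le K,\\[3pt]
\one\{d=\Delta\}\binom k\Delta\prod_j\E n_{\su_j}(\tc)&\text{if }k>K.
\end{cases}
\]
Let $I$ be the set of nodes of $B(\tc)$ that are neither holes nor nodes of a marker. Every hole below a node of $I$ is at distance greater than $M$ from it. Hence
\begin{equation}\label{eq:Yformula}
Y=\N(B(\tc))+R(B(\tc))=\sum_{v\in I}\n(\tc_v)+\sum_{\su}c_{\su}n_{\su}(\tc)+c_0X,
\end{equation}
where $c_0$ is the number of occurrences of $\st$ in a marker together with its exit. Let $I_K$ consist of the nodes $v\in I$ with $|v|\le K$ that have no proper ancestor of outdegree greater than $K$, and define
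\[
Y^{[K]}=\sum_{v\in I_K}\n^{[K]}(\tc_v)+\sum_{\su}c_{\su}n_{\su}^{[K]}(\tc).
\]

\begin{lemma}\label{lem:upper}
If $p$ is admissible, then $[Y]_r<\infty$, and $[Y-c_0X-Y^{[K]}]_r\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
We first prove by induction that, for every fringe subtree $\su$ of $\st$,
\begin{equation}\label{eq:ind}
[n_{\su}(\tc)]_{r(\su)}<\infty\qquad\text{and}\qquad\lim_{K\to\infty}[n_{\su}(\tc)-n_{\su}^{[K]}(\tc)]_{r(\su)}=0 .
\end{equation}
This is trivial for a single node. Let $\su$ have root branches $\su_1,\dots,\su_d$, and let $T_1,\dots,T_\xi$ be the root branches of $\tc$. For an integrable function $g$ of $d$ independent copies of $\tc$, put
\[
\Sigma g=\sum_{1\le i_1<\dots<i_d\le\xi}g(T_{i_1},\dots,T_{i_d}),\qquad\Lambda_Kg=\one\{\xi>K\}\,\Sigma(g-\E g)\quad(K\ge0).
\]
Thus $\Sigma g=\Lambda_0g+\binom\xi d\E g$. Clearly $\|\Lambda_Kg\|_1\le2\,\E(\xi^\Delta;\xi>K)\|g\|_1$.

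Each $d$-subset of $\{1,\dots,k\}$ meets at most $dk^{d-1}$ such subsets, itself included. A greedy colouring therefore partitions these subsets into at most $dk^{d-1}$ classes of pairwise disjoint sets. Given $\xi=k$, each class contributes at most $k$ independent terms to $\Sigma(g-\E g)$. So \eqref{eq:MZ} gives
\[
\|\Lambda_Kg\|_p\le C\,\bigl\|\xi^{\Delta-1+\theta}\one\{\xi>K\}\bigr\|_p\,\|g\|_p .
\]
Both norms of $\Lambda_K$ are therefore finite and tend to $0$ as $K\to\infty$. We also have $[\binom\xi d]_{r(\su)}<\infty$: for $d<\Delta$ this follows from (P2), and for $d=\Delta$ from $\binom\xi\Delta\le\xi^\Delta$.

Now take $g=\prod_jn_{\su_j}(T_j)$ and $g^{[K]}=\prod_jn_{\su_j}^{[K]}(T_j)$. The induction hypothesis, (P1), (P3) and \eqref{eq:r} give $[g]_{r(\su)}<\infty$ and, by telescoping, $[g-g^{[K]}]_{r(\su)}\to0$. Since $n_{\su}(\tc)=\Sigma g$, the first part of \eqref{eq:ind} follows from (P4). For the second part, note that $n_{\su}(\tc)-n_{\su}^{[K]}(\tc)$ equals
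\[
\one\{\xi\le K\}\Bigl(\Lambda_0(g-g^{[K]})+\binom\xi d\E(g-g^{[K]})\Bigr)+\Lambda_Kg+\one\{d<\Delta,\ \xi>K\}\binom\xi d\E g .
\]
By (P2) and (P4), $[\,\cdot\,]_{r(\su)}$ tends to $0$ for each of the four terms. This proves \eqref{eq:ind}.

Next, let $A_\ell\subseteq B_\ell$ be sets determined by $\tc^{(\ell)}$. As in \eqref{eq:level}, the operator $g\mapsto\sum_\ell\sum_{v\in A_\ell}g(\tc_v)$ has norm at most $\sum_\ell\||A_\ell|\|_p$ on both $L^1$ and $L^p$. Taking $A_\ell=B_\ell$, we obtain $[Y]_r<\infty$ from \eqref{eq:Yformula}, \eqref{eq:ind}, (P4) and Lemma~\ref{lem:size}.

Finally, let $A_\ell^K=B_\ell$ for $\ell>K$. For $\ell\le K$, let $A_\ell^K$ consist of the nodes of $B_\ell$ with a proper ancestor of outdegree greater than $K$. By dominated convergence, $\sum_\ell\||A_\ell^K|\|_p\to0$ as $K\to\infty$. Moreover,
\[
|Y-c_0X-Y^{[K]}|\le\sum_\ell\sum_{v\in B_\ell}|\n-\n^{[K]}|(\tc_v)+\sum_\ell\sum_{v\in A_\ell^K}\n(\tc_v)+\sum_{\su}c_{\su}|n_{\su}-n_{\su}^{[K]}|(\tc).
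\]
The second statement now follows from \eqref{eq:ind} and (P4).
\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that, for every admissible $p$,
\begin{equation}\label{eq:compare}
\E\psi_p(Y/x)\asymp\E\psi_p(W/x)\qquad\text{uniformly in }x>0 .
\end{equation}
The facts about domains of attraction and truncated moments that we use below are in \cite[Sections~VIII.9 and~XVII.5]{Feller}.

\begin{proof}[Proof of Theorem~\ref{thm:heavy}\textup{(a)}]
For an unbounded variable $U\ge0$, put $H_U(x)=\E(U^2;U\le x)$. Then $U$ is attracted to the normal law if and only if $H_U$ is slowly varying, and this is equivalent to $x^2\Prob(U>x)=o(H_U(x))$ as $x\to\infty$. In that case $U$ has all moments of order less than $2$, and both $x\,\E(U;U>x)$ and $x^{2-p}\E(U^p;U\le x)$ are $o(H_U(x))$, where $p>2$.

For any fixed $p>2$, it follows that $U$ is attracted to the normal law if and only if
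\begin{equation}\label{eq:DAN}
\E\psi_p(U/x)=o\bigl(\E\psi_2(U/x)\bigr)\qquad(x\to\infty).
\end{equation}
Necessity is clear from the facts just listed. For sufficiency, write $\E\psi_2(U/x)=x^{-2}H_U(x)+x^{-1}\E(U;U>x)$, and observe that the last term lies between $\Prob(U>x)$ and $\E\psi_p(U/x)$.

Suppose that one of $Y$ and $W$ is attracted to the normal law. By Lemma~\ref{lem:lower}, $W$ has all moments of order less than $2$, so $\xi$ has all moments of order less than $2\Delta$. Since $2(\Delta-\frac12)<2\Delta$, both $2$ and some $p>2$ are admissible. By \eqref{eq:compare} and \eqref{eq:DAN}, both $Y$ and $W$ are then attracted to the normal law, and $H_Y(x)\asymp H_W(x)$ as $x\to\infty$.

If $W$ is attracted to the normal law, choose $b_n\to\infty$ with $b_n^2\sim\kappa nH_Y(b_n)$. Lemma~\ref{lem:size} gives $\lfloor\kappa n\rfloor\E Y=\mu n+O(1)$, and Proposition~\ref{prop:transfer} gives $(\N(\tc_n)-\mu n)/b_n\dto\nc(0,1)$.

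Conversely, suppose that $(\N(\tc_n)-a_n)/b_n\dto\nc(0,1)$. Proposition~\ref{prop:nec} forces $b_n\to\infty$, so Proposition~\ref{prop:transfer} applies. Since $\kappa h\le p_{k_0}k_0\le1$, the numbers $\lfloor\kappa n\rfloor$ include all large integers. Hence $Y$ is attracted to the normal law, and so is $W$.
\end{proof}

For part (b), let $\RV$ be the class of nonnegative variables whose tail is regularly varying with index $-\alpha$. Embrechts and Goldie~\cite{EG} proved that the product of two independent members of $\RV$ belongs to $\RV$. Note also that the property of being bounded or in $\RV$ is preserved under finite mixtures.

\begin{lemma}\label{lem:RV}
\textup{(i)} Let $U\ge0$ be unbounded, and let each $U_K\ge0$ be bounded or in $\RV$. If
\[
\lim_{K\to\infty}\limsup_{x\to\infty}\frac{\Prob(|U-U_K|>\delta x)}{\Prob(U>x)}=0\qquad\text{for every }\delta>0,
\]
then $U\in\RV$.

\textup{(ii)} Let $\zeta_1,\dots,\zeta_k\in\RV$ be independent and integer-valued. Let $P$ be a polynomial in these variables with nonnegative coefficients and of degree at most $1$ in each variable. Then $P$ is constant or in $\RV$.
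\end{lemma}

\begin{proof}
(i) Fix small $\delta,\varepsilon>0$. For a suitable $K$, all large $x$ and all $a>\delta$, we have
\[
\Prob(U_K>(a+\delta)x)-\varepsilon\Prob(U>x)\le\Prob(U>ax)\le\Prob(U_K>(a-\delta)x)+\varepsilon\Prob(U>x).
\]
The case $a=1$ shows that $U_K$ is unbounded, hence in $\RV$. It also shows that all limit points of $\Prob(U_K>x)/\Prob(U>x)$ lie between $(1-\varepsilon)(1-\delta)^\alpha$ and $(1+\varepsilon)(1+\delta)^\alpha$. Now divide the inequalities by $\Prob(U>x)$, let $x\to\infty$, and then let $\delta,\varepsilon\to0$. This gives $\Prob(U>ax)/\Prob(U>x)\to a^{-\alpha}$.

(ii) We use induction on $k$. Write $P=\zeta_1P_1+P_0$, where $P_0$ and $P_1$ do not involve $\zeta_1$. We may assume that $P_1$ is not the zero polynomial. By the induction hypothesis and the result of Embrechts and Goldie, the finite mixture $U_K=P\one\{\zeta_1\le K\}+\zeta_1P_1\one\{\zeta_1>K\}$ is in $\RV$. Furthermore,
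\[
\Prob(|P-U_K|>\delta x)=\Prob(\zeta_1>K)\,\Prob(P_0>\delta x).
\]
Since $P_0\le P$ and $P_0$ is constant or in $\RV$, we have $\limsup_x\Prob(P_0>\delta x)/\Prob(P>x)\le\delta^{-\alpha}$. So (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}\textup{(b)}]
We have $\xi^\Delta\in\RV$, and hence $W\in\RV$. Our aim is to show that $Y\in\RV$.

Fix $K\ge k_0$. Reveal $\min(\deg(v),K+1)$ for every node $v$ of $\tc$ with $|v|\le K+M+1$ that has no proper ancestor of outdegree greater than $K$. There are finitely many outcomes. Each of them determines $I_K$, because the outdegrees in a marker are at most $k_0$. Given the outcome, the outdegrees of the revealed nodes with $\deg(v)>K$ are independent copies of $\xi$ conditioned on $\xi>K$. By its definition, $Y^{[K]}$ is then a polynomial as in Lemma~\ref{lem:RV}(ii) in the corresponding variables $\binom{\deg(v)}\Delta$. Thus $Y^{[K]}$ is bounded or in $\RV$.

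Since $\alpha>1$, we can choose $p\in(\alpha,2)$ with $p(\Delta-1)+1<\alpha\Delta$, and this $p$ is admissible. Karamata's theorem gives $\E\psi_p(W/x)\asymp\Prob(W>x)$ as $x\to\infty$. By \eqref{eq:compare} and Lemma~\ref{lem:lower}, it follows that $\Prob(Y>x)\asymp\Prob(W>x)$. Put $\varepsilon_K=[Y-c_0X-Y^{[K]}]_r$, which tends to $0$ by Lemma~\ref{lem:upper}. For large $x$,
\[
\Prob\bigl(|Y-c_0X-Y^{[K]}|>\delta x\bigr)\le\varepsilon_K\,\E\psi_p\bigl(W/(\delta x)\bigr)\le C_\delta\,\varepsilon_K\,\Prob(Y>x).
\]
Also, $\Prob(c_0X>\delta x)=O(x^{-2})=o(\Prob(Y>x))$. Lemma~\ref{lem:RV}(i) now gives $Y\in\RV$.

Hence $Y$ is in the domain of attraction of a spectrally positive $\alpha$-stable law. The sums may be centred at their means and normalised by any $b_n$ with $n\Prob(Y>b_n)\to1$. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:size} give the limit theorem with $a_n=\mu n$. The relation $b_n^2\asymp nH_W(b_n)$ follows from $H_W(x)\asymp x^2\Prob(W>x)$.
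\end{proof}

We close with two examples.

\begin{example}[$\st$ is a star]
Here $M=r=1$. If $\E(\xi^{2\Delta})<\infty$, then \eqref{eq:Gamma} reduces to
\[
\gamma^2=\Var\binom\xi\Delta-\frac1{\sigma^2}\Cov\left(\binom\xi\Delta,\xi\right)^2 .
\]
For instance, $\gamma^2=1/2$ when $\Delta=2$ and $\xi$ is Poisson. If $\sigma^2<\infty=\E(\xi^{2\Delta})$, then $\N(\tc_n)$ is asymptotically normal exactly when $\E(\xi^{2\Delta};\xi\le x)$ is slowly varying.
\end{example}

\begin{example}[$\xi$ follows a power law]
Let $\Delta\ge2$ and $p_k\sim ck^{-\alpha\Delta-1}$ with $\alpha>1$. By induction on $r$, we have $\Prob(W>x)\asymp x^{-\alpha}(\log x)^{r-1}$. Theorems~\ref{thm:main} and~\ref{thm:heavy} show that $(\N(\tc_n)-\mu n)/b_n$ has a nondegenerate limit, which is
\begin{itemize}
\item normal, with $b_n=\sqrt n$, if $\alpha>2$;
\item normal, with $b_n\asymp\sqrt{n(\log n)^r}$, if $\alpha=2$;
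\item $\alpha$-stable, with $b_n\asymp\bigl(n(\log n)^{r-1}\bigr)^{1/\alpha}$, if $1<\alpha<2$.
\end{itemize}
These cases cover every exponent for which $\mu$ is finite. For $\alpha\le2$, the order of the fluctuations is not determined by $\Delta$ alone. For example, the complete binary tree of height $M$ has $\Delta=2$ and $r=2^{M-1}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS} M.~A. Bernard and R.~Stephenson. The skeleton-blocks decomposition of Bienaym\'e trees, and applications to their local convergence. arXiv:2609.20657, 2026.

\bibitem{Bil} P.~Billingsley. \emph{Convergence of Probability Measures}. Wiley, New York, 1968.

\bibitem{CD} X.~S. Cai and L.~Devroye. A study of large fringe and non-fringe subtrees in conditional Galton--Watson trees. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 14:579--611, 2017.

\bibitem{CDKK} F.~Chyzak, M.~Drmota, T.~Klausner, and G.~Kok. The distribution of patterns in random trees. \emph{Combin. Probab. Comput.}, 17(1):21--59, 2008.

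\bibitem{EG} P.~Embrechts and C.~M. Goldie. On closure and factorization properties of subexponential and related distributions. \emph{J. Austral. Math. Soc. Ser. A}, 29:243--256, 1980.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II. Wiley, New York, second edition, 1971.

\bibitem{Holst} L.~Holst. Some conditional limit theorems in exponential families. \emph{Ann. Probab.}, 9(5):818--830, 1981.

\bibitem{J12} S.~Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.}, 9:103--252, 2012.

\bibitem{J16} S.~Janson. Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton--Watson trees. \emph{Random Structures Algorithms}, 48(1):57--101, 2016.

\bibitem{J21} S.~Janson. On general subtrees of a conditioned Galton--Watson tree. \emph{Electron. Commun. Probab.}, 26, 2021. arXiv:2011.04224.

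\bibitem{KV} I.~Kortchemski and L.~Vetter. Rare subtree patterns in size-conditioned Bienaym\'e trees: Poisson approximation and declumping. arXiv:2607.22291, 2026.

\bibitem{M08} G.~Miermont. Invariance principles for spatial multitype Galton--Watson trees. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44(6):1128--1161, 2008.

\bibitem{RR} F.~Rakotoniaina and D.~Ralaivaosaona. Asymptotic normality for general subtree counts in conditioned Galton--Watson trees. arXiv:2603.08076, 2026.

\bibitem{RSW} D.~Ralaivaosaona, M.~\v{S}ileikis, and S.~Wagner. A central limit theorem for almost local additive tree functionals. \emph{Algorithmica}, 82(3):642--679, 2020.

\end{thebibliography}
\end{document}
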